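\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ve}{\varepsilon}
\newcommand{\VC}{V_{\mathcal C}(T(v))}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Admissible relations and arbitrary singular pairs]{Gelfand-Tsetlin modules of quantum $\gl_n$ with admissible relations and arbitrary singular pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
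To an admissible set of relations and any tableau in which these relations hold we attach a Gelfand-Tsetlin module for $U_q(\gl_n)$ with an explicit basis of derivative tableaux. There may be any number of singular pairs, and they may involve the entries constrained by the relations. We compute all Gelfand-Tsetlin multiplicities and give a combinatorial condition which is necessary and sufficient for irreducibility. The results hold when $q$ is not a root of unity, and also for $\gl_n$. They extend the theorems of Futorny, Ramirez and Zhang on a single singular pair disjoint from the relations.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Gelfand and Tsetlin \cite{GT} describe the irreducible finite dimensional $\gl_n$-modules in a basis of tableaux. They gave rise to the theory of Gelfand-Tsetlin modules \cite{DFO} and to its quantum version \cite{MT}. The coefficients in these formulas have poles, and there are two known ways to handle them. The first avoids the poles by imposing an admissible set $\cC$ of inequalities on the entries \cite{FRZ1}, \cite{FRZ2}, \cite{CPR}. All Gelfand-Tsetlin multiplicities are then at most $1$. The second imposes no inequalities and differentiates the tableaux. It was developed in \cite{FGR}, \cite{Za}, \cite{GR} for one singular pair and in \cite{RZ}, \cite{EMV}, \cite{FGRZ} in general; see \cite{Ha}, \cite{CHZ} for quantum groups. For $\gl_n$ the irreducible Gelfand-Tsetlin modules are now classified \cite{KTWWY}, \cite{We1}, and a canonical basis algorithm computes their characters \cite{SW}, but this does not give bases of tableaux.

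Futorny, Ramirez and Zhang \cite{FRZ3} joined the two constructions under two restrictions: there is exactly one singular pair, and neither of its entries occurs in $\cC$. They obtained modules with multiplicities at most $2$ and a sufficient condition for irreducibility. In this paper we remove both restrictions. For every admissible $\cC$ and every tableau $T(v)$ in which the relations hold we construct a module $\VC$ with an explicit basis and action (Theorem \ref{thm-main}), and we find its Gelfand-Tsetlin multiplicities (Theorem \ref{thm-GT}). We then determine exactly when it is irreducible (Theorem \ref{thm-irr}). Each connected component of $\cC$ must be saturated, and a combinatorial integer $d(P,Q)$ must vanish for each pair of components. This produces irreducible modules with large multiplicities whose singular pairs meet $\cC$ (Example \ref{ex-free}). The same results hold for $\gl_n$ (Theorem \ref{thm-gl}). Roots of unity are not treated.

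Several tools come from earlier work. Singular modules are obtained by specializing a lattice, as in \cite{Za}, \cite{RZ}. The lattice comes from a convolution of modules over a quiver Hecke algebra, which in the saturated case are homogeneous in the sense of \cite{KR}. The functor to $U_q(\gl_n)$-modules is a quantum form of the one in \cite{KTWWY}, \cite{We2}, \cite{SW}, and we prove the properties we need. Components which do not meet the top row correspond to skew diagrams, whose products were studied by Nazarov and Tarasov \cite{NT}; for these Lapid and M\'inguez \cite{LM} found an irreducibility criterion. The main difficulty in our setting is that the top row is fixed, so that only a truncation of the convolution is visible. We compute the degrees of the $R$-matrices of \cite{KKK} on this truncation and adapt to it an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}. The form of $d(P,Q)$ was suggested by the formula for $\dim\operatorname{Ext}^1$ over a preprojective algebra \cite{CB}.

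\section{Preliminaries}

Fix $n\ge2$, a number $q\in\CC^\times$ which is not a root of unity, and a value of $\log q$. Put $[x]_q=(q^x-q^{-x})/(q-q^{-1})$ and $1(q)=\{x\mid q^x=1\}$. We write $U_q$ for $U_q(\gl_n)$, with generators $e_k,f_k,q^{\pm\epsilon_k}$ as in \cite{FRZ3}.

\subsection{Gelfand-Tsetlin modules}

Let $\Gamma_q\subset U_q$ be generated by the centers of $U_q(\gl_m)$, $m\le n$. A \emph{Gelfand-Tsetlin module} is a finitely generated $U_q$-module $V$ which is the direct sum of its generalized eigenspaces $V(\mathsf m)$, $\mathsf m\in\operatorname{Specm}\Gamma_q$.

The elements $p=(k,i)$ of $\mathfrak V=\{(k,i)\mid 1\le i\le k\le n\}$ are called \emph{positions}, and $k$ is the \emph{row} of $p$. A position is \emph{top} if $k=n$ and \emph{lower} otherwise. A tableau $T(L)$ is given by a vector $L=(l_p)\in\CC^{\mathfrak V}$. Let $\delta^p$ be the standard basis vectors, and let $\ZZ_0$ be the lattice spanned by those with $p$ lower. The Gelfand-Tsetlin formulas are
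\begin{equation}\label{GT}
\begin{split}
q^{\epsilon_k}T(L)&=q^{a_k}T(L),\qquad a_k=\sum_i l_{ki}-\sum_i l_{k-1,i}+k,\\
e_kT(L)&=-\sum_{i=1}^k\frac{\prod_j[l_{k+1,j}-l_{ki}]_q}{\prod_{j\ne i}[l_{kj}-l_{ki}]_q}\,T(L+\delta^{ki}),\\
f_kT(L)&=\sum_{i=1}^k\frac{\prod_j[l_{k-1,j}-l_{ki}]_q}{\prod_{j\ne i}[l_{kj}-l_{ki}]_q}\,T(L-\delta^{ki}).
\end{split}
\end{equation}

\begin{theorem}[\cite{MT}, Theorem 2; \cite{FRZ2}, Theorem 4.1]\label{thm-generic}
Suppose that no two entries in a lower row of $L$ differ by an element of $\ZZ+\frac{1(q)}2$. Then \eqref{GT} defines a $U_q$-module with basis $T(L')$, $L'\in L+\ZZ_0$. Each $c\in\Gamma_q$ acts on $T(L')$ by $\gamma_c(L')$, where $\gamma_c$ is a Laurent polynomial in the $q^{l_p}$, symmetric in each row. The functions $\gamma_c$ include the elementary symmetric functions of $q^{2l_{k1}},\dots,q^{2l_{kk}}$ for all $k$.
\end{theorem}

From now on $v\in\CC^{\mathfrak V}$ is fixed. Adding an element of $\frac{1(q)}2$ to an entry changes \eqref{GT}, after rescaling the tableaux by signs, by an automorphism of $U_q$ which multiplies the generators by signs. So we may and do assume that
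\begin{equation}\label{norm}
v_p-v_{p'}\in\ZZ+\tfrac{1(q)}2\quad\Longrightarrow\quad v_p-v_{p'}\in\ZZ .
\end{equation}

\subsection{Colors and words}

The \emph{color} of a lower position $(k,i)$ is $(k,v_{ki}+\ZZ)$. Each top position has a color of its own. Two colors are \emph{adjacent} if they belong to positions in consecutive rows whose entries in $v$ differ by an integer. For two colors, or two positions, put $(p,p')=2$ if the colors are equal, $-1$ if they are adjacent, and $0$ otherwise. We call $p,p'$ \emph{linked} if $(p,p')\neq0$. Fix a total order on the colors in which higher rows come first.

For $L\in v+\ZZ_0$ the \emph{level} of $p$ is $-\lfloor\operatorname{Re}l_p\rfloor$. A \emph{reading} of $L$ lists the positions by increasing level, and those of equal level by color. It is unique up to the order of \emph{tied} positions, that is, lower positions of one row with equal entries. The level of a top position does not depend on $L$.

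A word in colors or positions is \emph{sorted} if the levels of its top letters weakly increase and no lower letter separates two top letters of the same level. Equivalently, it has a \emph{placement}: a weakly increasing assignment of real numbers to its letters, in which top letters get their levels and lower letters get distinct non-integers. Readings are sorted, and so are subwords of sorted words. Any two sorted words have a sorted shuffle, obtained by merging placements.

\subsection{Quiver Hecke algebras}

For a multiset of colors let $H$ be the quiver Hecke algebra \cite{KL}, \cite{Ro}. It is generated by orthogonal idempotents $1_\bi$, one for each ordering $\bi$ of the multiset, commuting \emph{dots} $y_j$, and \emph{crossings} $\psi_j$. We have $y_j1_\bi=1_\bi y_j$ and $\psi_j1_\bi=1_{s_j\bi}\psi_j$, distant generators commute, and
\[
(\psi_jy_{j+1}-y_j\psi_j)1_\bi=(y_{j+1}\psi_j-\psi_jy_j)1_\bi=\delta_{i_j,i_{j+1}}1_\bi .
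\]
The element $\psi_j^21_\bi$ is $0$, $1_\bi$ or $\pm(y_j-y_{j+1})1_\bi$ according as $i_j,i_{j+1}$ are equal, unlinked or adjacent. The sign is $+$ when $i_j$ is in the higher row. With the same sign, $(\psi_{j+1}\psi_j\psi_{j+1}-\psi_j\psi_{j+1}\psi_j)1_\bi$ is $\pm1_\bi$ if $i_j=i_{j+2}$ is adjacent to $i_{j+1}$, and it is $0$ otherwise. The grading is $\deg y_j=2$, $\deg\psi_j1_\bi=-(i_j,i_{j+1})$. Let $\Lambda$ be the ring of power series in the dots, $\widehat H$ the corresponding completion of $H$, and
\[
\ve=\sum_{\bi\text{ sorted}}1_\bi .
\]
Dots act nilpotently on all finite dimensional modules below. We use the following facts from \cite[\S2 and Theorem 3.17]{KL} and \cite[\S1.3]{KKK}.

\begin{itemize}
\item[(H1)] For any choice of reduced expressions of the permutations $\pi$, the products $\psi_\pi1_\bi$ form a basis of $H$ over the polynomials in the dots.
\item[(H2)] The character $\bi\mapsto\dim1_\bi X$ of a finite dimensional module satisfies the Serre relations and determines the composition factors.
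\item[(H3)] Let $S$ be a parabolic subgroup fixing $\bi$, and let $\psi_S$ be the product of crossings for its longest element, times $1_\bi$. Then $\psi_j\psi_S=\psi_S\psi_j=0$ for $s_j\in S$, $\psi_S\Lambda\psi_S=\Lambda^S\psi_S$, and $1_\bi$ lies in the span of $\Lambda\psi_S\Lambda$. In particular $X\mapsto\psi_SX$ is multiplication by an idempotent.
\item[(H4)] The convolution $X_1\circ\dots\circ X_r=\bigoplus_\sigma\psi_\sigma(X_1\otimes\dots\otimes X_r)$ is exact in each factor. Here $\sigma$ runs over the shuffles, which we record as sequences of \emph{labels} $1,\dots,r$.
\item[(H5)] Let $X(z)$ be $X[z]$ with all dots shifted by $z$, where $\deg z=2$. There are homomorphisms $R_{X,Y}:X\circ Y\to Y\circ X$, natural in $X,Y$ and homogeneous for graded modules, with $R_{X,Y\circ Y'}=(Y\circ R_{X,Y'})(R_{X,Y}\circ Y')$. If the dots vanish on $X$ and $Y$, then $R_{Y,X(z)}R_{X(z),Y}$ is, up to sign, a power of $z$.
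\end{itemize}

We order label sequences lexicographically. The \emph{leading term} of a vector in a convolution is its nonzero component with the largest $\sigma$.

\begin{lemma}\label{lem-lead}
Let $u\in X\circ Y$ have leading term $\psi_\sigma x$. Modulo smaller terms, a dot acts on $u$ as the corresponding dot acts on $x$, and so does $\psi_j$ if $\sigma_j=\sigma_{j+1}$. If $(\sigma_j,\sigma_{j+1})=(1,2)$, then $\psi_ju$ has leading term $\psi_{s_j\sigma}x$.
\end{lemma}

\begin{proof}
For $u=\psi_\sigma x$ this follows from the relations, since the correction terms are smaller in the Bruhat order, hence lexicographically. For $\sigma'<\sigma$ the terms of $\psi_j\psi_{\sigma'}x'$ are at most $\max(\sigma',s_j\sigma')$. As there are only two labels, this is smaller than $s_j\sigma$ whenever $\sigma_j\le\sigma_{j+1}$.
\end{proof}

A crossing of the last kind will be called \emph{forward}.

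\section{Admissible relations and their components}

\subsection{Admissible sets}

Let $\cC$ be a set of relations of the forms $(k+1,j)\ge(k,i)$, $(k,i)>(k+1,j)$ and $(n,i)\ge(n,j)$. The relation $p\ge p'$ \emph{holds} in $L$ if $l_p-l_{p'}\in\ZZ_{\ge0}$, and $p>p'$ holds if $l_p-l_{p'}\in\ZZ_{>0}$. We assume that all relations of $\cC$ hold in $v$, and we let $\cB$ be the set of $L\in v+\ZZ_0$ in which they hold. Let $P_1,\dots,P_r$ be the connected components of the graph with vertices $\mathfrak V$ and edges $\cC$, isolated vertices included. A \emph{singular pair} consists of two positions of the same color in different components. We put no condition on singular pairs.

Let $\prec$ be the partial order generated by the pairs $p\prec p'$ such that $p,p'$ lie in consecutive rows of one component and $p$ precedes $p'$ in the readings of all $L\in\cB$. A relation between consecutive rows holds exactly when its left side is read first. Hence $L\in\cB$ if and only if one, and then every, reading of $L$ is a linear extension of $\prec$.

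\begin{definition}\label{def-adm}
The set $\cC$ is \emph{admissible} if any two lower positions in the same row $k$ of a component are comparable, and at least two positions of the rows $k\pm1$ lie between them with respect to $\prec$. A component is \emph{saturated} if any two of its positions in consecutive rows are comparable.
\end{definition}

\begin{remark}
This covers the admissible sets of \cite{FRZ1}, \cite{FRZ2}, \cite{FRZ3}, with the usual convention that the top entries of a component weakly decrease from left to right. In those sets, neighboring positions $(k,i),(k,j)$ of a component, $i<j$, $k<n$, satisfy either $(k,i)>(k+1,s)\ge(k,j)$ and $(k,i)\ge(k-1,s')>(k,j)$, or $(k,i)>(k+1,s)$ and $(k+1,s')\ge(k,j)$ with $s<s'$. By descending induction on $k$ the entries of a component decrease along each row, and in both cases the two auxiliary positions lie between $(k,i)$ and $(k,j)$.
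\end{remark}

From now on $\cC$ is admissible.

\begin{lemma}\label{lem-poset}
Let $a\prec a'$ lie in a lower row $k$ of a saturated component. Then a position of row $k+1$ lies between them. If no position of row $k-1$ lies between them, then a top position does.
\end{lemma}

\begin{proof}
We may assume that $a,a'$ are consecutive in row $k$. If the first claim fails, two positions of row $k-1$ lie between them, with no position of row $k$ between these two. This is impossible by induction on $k$. In the second claim the same is true of two positions of row $k+1$, and we use descending induction.
\end{proof}

\subsection{Exchanges}\label{sec-exch}

Let $P,Q$ be distinct saturated components, or let $Q$ be a disjoint copy of a saturated component $P$. For a position $p$ let $p^-$ be the largest level of a top position $\preceq p$, and let $p^+$ be the smallest level of a top position $\succeq p$. If there is no such position, put $p^-=-\infty$ or $p^+=+\infty$.

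Let $\tau_1<\dots<\tau_m$ be the levels of the top positions of $P\sqcup Q$, and put $\tau_0=-\infty$, $\tau_{m+1}=+\infty$. Consider the sorted linear extension
\[
w_{PQ}=P^0\,Q^0\;J^1\,P^1\,Q^1\;\cdots\;J^m\,P^m\,Q^m
\]
of $P\sqcup Q$. Here $J^j$ lists the top positions of level $\tau_j$, those of $P$ first. The block $P^j$ lists the lower $a\in P$ with $a^-=\tau_j$, and $Q^j$ lists the lower $b\in Q$ with $b^+=\tau_{j+1}$, in any order compatible with $\prec$. Thus $P$ is as early, and $Q$ as late, as a sorted word allows. If $a\in P$ and $b\in Q$ are not both top, then $a$ precedes $b$ if and only if $a^-<b^+$. The order of two linked letters does not depend on the choices.

\begin{definition}
An \emph{arc} joins a lower $a\in P$ to a letter of $Q$ of the same color which follows it in $w_{PQ}$. An \emph{exchange} is a set $\theta$ of arcs $(a,\theta a)$ with distinct ends such that
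\begin{itemize}
\item[(E1)] if $a\prec a'$ are linked left ends, then $\theta a\prec\theta a'$;
\item[(E2)] a letter which lies under an arc of $\theta$ and is linked to its ends is itself an end of an arc of $\theta$.
\end{itemize}
A lower $a\in P$ in row $k$ is a \emph{peak} if the next letter of $w_{PQ}$ from the rows $k-1,k$ lies in $Q$ and has the color of $a$. Let $h(P,Q)$ be the number of peaks which are left ends in some exchange. For distinct components put
\[
d(P,Q)=h(P,Q)+h(Q,P)-\sum_{\substack{a\in P,\ b\in Q\\ a^-<b^+,\ b^-<a^+}}(a,b).
\]
\end{definition}

If the entries of $P$ and $Q$ are not congruent modulo $\ZZ$, then $d(P,Q)=0$. Conditions (E1) and (E2) say precisely that interchanging the two ends of every arc turns $w_{PQ}$ into another linear extension $w^\theta$. Two arcs \emph{cross} if their ends alternate. Put
\[
h(\theta)=|\theta|+\sum(a,a'),
\]
where the sum is over the unordered pairs of left ends of crossing arcs.

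\begin{lemma}\label{lem-exch}
\begin{itemize}
\item[(i)] There is an exchange $\bar\theta$ such that, for every exchange $\theta$ and every left end $a$ of $\theta$, $\bar\theta a$ is defined and $\theta a\preceq\bar\theta a$.
\item[(ii)] The number of peaks among the left ends of $\theta$ is $h(\theta)$.
\item[(iii)] If $\theta\ne\bar\theta$, then $h(\theta)<h(\bar\theta)=h(P,Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\bar\theta a$ be the latest of the letters $\theta a$, over all exchanges in which $a$ is a left end. Fix $a$, and choose $\theta$ with $\theta a=\bar\theta a$. If a linked $a'\in P$ lies under this arc, then $\theta a'$ is defined and $\bar\theta a\prec\theta a'\preceq\bar\theta a'$. This gives (E1), the injectivity of $\bar\theta$, and (E2) for letters of $P$. The letters of $Q$ of a given linked color under the arc have the form $\theta a_1\prec\dots\prec\theta a_s$ with $a_i\prec a$. Since $\theta a_1\preceq\bar\theta a_1\prec\dots\prec\bar\theta a_s\prec\bar\theta a$, they coincide with the $\bar\theta a_i$.

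(ii) Two arcs cannot cross if a top position lies between their left ends with respect to $\prec$, because $w^\theta$ is a linear extension. Let $n_k$ be the number of arcs in row $k$, and let $x_{kl}$ be the number of crossings between arcs of the rows $k$ and $l$. By Lemma \ref{lem-poset}, $x_{n-1,n-1}=0$. Hence $h(\theta)=\sum_{k<n}h_k$, where
\[
h_k=n_k+x_{kk}+x_{k-1,k-1}-x_{k-1,k}.
\]
Scan the ends of the arcs of the rows $k-1,k$ from left to right. By (E1) the open arcs form a queue. By (E2) their left ends are consecutive among the positions of $P$ in these rows. Their rows alternate, by Lemma \ref{lem-poset} and the first sentence of this part. So opening an arc contributes to $h_k$ the number $1$ or $0$, according as its row is $k$ or $k-1$, decreased by $1$ if the queue had odd length.

Call the queue \emph{special} if its first and last arcs are in row $k$. The contribution is $1$ if the opening creates a special queue, $-1$ if it destroys one, and $0$ otherwise. A special queue is always destroyed at the next step. Suppose that this is done by opening an arc at $a$. Then $a$ is in row $k-1$, and the last left end $a'$ in the queue is the latest position of row $k$ with $a'\prec a$. Any chain from a top position to $a$ meets row $k$, so $a^-=a'^-$. Thus no letter of $Q$ lies between $a'$ and $a$, and the queue was created by the opening at $a'$. It follows that $h_k$ counts the special queues created by an opening and destroyed by a closing. By (E2) these openings are exactly the peaks of row $k$ among the left ends.

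(iii) By (i) and (ii), $h(\theta)\le h(\bar\theta)=h(P,Q)$. Suppose that equality holds, so that $\theta$ and $\bar\theta$ have the same peaks. Assume by induction that they agree in row $k-1$, and take an arc $(a,\bar\theta a)$ in row $k$. If it crosses no arc of $\bar\theta$ in the rows $k-1,k$, then $a$ is a peak, $\bar\theta a$ is the next letter of these rows, and $\theta a=\bar\theta a$. Otherwise it crosses an arc $(a',\theta a')$ of row $k-1$ such that $a,a'$ are neighbors among the positions of $P$ in these rows, and $\bar\theta a,\theta a'$ are neighbors in $Q$. If $a'\prec a$, then $a$ lies under the latter arc, so $\theta a'\prec\theta a\preceq\bar\theta a$. If $a\prec a'$, then $\bar\theta a$ lies under it, so $\bar\theta a=\theta a''\preceq\bar\theta a''$ for some $a''\preceq a$. In both cases $\theta a=\bar\theta a$.
\end{proof}

If $Q$ is a copy of $P$, joining every lower position to its copy gives an exchange. It equals $\bar\theta$, by (i) and (E1).

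\section{New Gelfand-Tsetlin modules}

Let $\cO=\CC[[t_1,\dots,t_r]]$, with fraction field $\mathbb K$. Put $t_p=t_s$ for $p\in P_s$, and $t=(t_p)_{p\in\mathfrak V}$. For $L\in\cB$ the denominators in \eqref{GT} do not vanish at $L+t$. We apply \eqref{GT} to the $\mathbb K$-span of the tableaux $T(L+t)$, $L\in\cB$, with the convention that $T(L+t)=0$ for $L\notin\cB$.

Let $W$ be the $\mathbb K$-space with basis $T_w$, where $w$ runs over the linear extensions of $(\mathfrak V,\prec)$. Put $T_w=0$ for all other orderings. Let $1_\bi$ be the projection onto the span of the $T_w$ with color word $\bi$. If $p,p'$ are the $j$th and $(j+1)$st letters of $w$, set $y_jT_w=t_pT_w$ and
\begin{equation}\label{W}
\psi_jT_w=\begin{cases}
(T_{s_jw}-T_w)/(t_p-t_{p'})&\text{if }(p,p')=2,\\
(t_p-t_{p'})\,T_{s_jw}&\text{if }(p,p')=-1\text{ and $p$ is in the higher row},\\
T_{s_jw}&\text{otherwise.}
\end{cases}
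\end{equation}
A linear extension $w$ is a shuffle $\sigma(w)$ of its restrictions $w^1,\dots,w^r$ to the components. Put $D_w=\psi_{\sigma(w)}T_{w^1\cdots w^r}$, for some reduced expression of $\sigma(w)$. This is a nonzero multiple of $T_w$ plus terms $T_{w'}$ with $\sigma(w')<\sigma(w)$.

\begin{definition}
For $L\in\cB$ let $w(L)$ be the reading in which tied positions appear in the order of their components. The \emph{derivative tableau} $\D T(L)$ is obtained from $D_{w(L)}$ by replacing each $T_{w'}$ with $T(L'+t)$. Here $L'\in\cB$ is obtained by writing the entries of $L$, in reading order, into the positions listed by $w'$.
\end{definition}

Thus $\D T(L)$ is a nonzero multiple of $T(L+t)$ plus a combination of tableaux $T(L'+t)$, where $L'$ is a row permutation of $L$ and $\sigma(w(L'))<\sigma(w(L))$. We write $L'<L$ for these two conditions.

\subsection{Module structure on $\VC$}

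For a component $P$ let $M_P$ be the $\CC$-span of its linear extensions, with the operators \eqref{W} at $t=0$. By admissibility the first case of \eqref{W} does not occur here.

\begin{lemma}\label{lem-W}
The spaces $W$ and $M_P$ are modules over quiver Hecke algebras. The $\cO$-span $W_\cO$ of the $D_w$ is a submodule of $W$, and its specialization at $t=0$ is $M_{\cC}=M_{P_1}\circ\dots\circ M_{P_r}$. If $P$ is saturated, then $M_P$ is irreducible and is a graded module concentrated in degree $0$.
\end{lemma}

\begin{proof}
For $\cC=\emptyset$ this is the polynomial representation in an eigenbasis, and the relations are checked by substitution. In general, distant generators clearly commute, and every other relation involves at most three consecutive letters. By admissibility no two of these have both the same color and the same component. So the formulas for $\cC=\emptyset$ can be specialized on the span of all permutations of these letters. The linear extensions are cut out by conditions on the order of pairs $p,p'$ with $(p,p')=-1$ and $t_p=t_{p'}$. For such a pair, the orderings with the higher position first span an invariant subspace. Hence our operators act on a subquotient, and the relations hold.

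The $\cO$-span of the vectors $T_{w^1\cdots w^r}$ is the outer tensor product of the $M_{P_s}(t_s)$, extended to $\cO$. The induced map from the convolution to $W$ sends a basis to the linearly independent vectors $D_w$. Finally, if $P$ is saturated, its linear extensions have distinct color words and are connected by crossings of unlinked letters, while all other crossings act by zero.
\end{proof}

Let $\chi$ be a class of elements of $v+\ZZ_0$ modulo permutations within the lower rows. Their readings have a common color word $\bi(\chi)$ and a common sequence of entries $l=(l_j)$. Let $S_\chi$ be the group permuting tied slots, and write $\psi_\chi$ for the element $\psi_{S_\chi}$ of (H3). For an $\widehat H$-module $X$ put
\[
F_\chi(X)=\psi_\chi X,\qquad F(X)=\bigoplus_\chi F_\chi(X).
\]
For $g\in\Lambda$ let $g(w)$ be its eigenvalue on $T_w$. Put $\Delta=\prod(y_{j'}-y_j)$, over the tied slots $j<j'$. If $w$ is a reading of $L\in\cB$ in the class $\chi$, then
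\begin{equation}\label{sym}
\psi_\chi T_w=\sum_{w'}\Delta(w')^{-1}T_{w'},
\end{equation}
summed over all readings of $L$. Indeed, $\psi_jT_w=\psi_jT_{s_jw}$ for $s_j\in S_\chi$, so the left side does not depend on $w$, and the coefficient of the reading opposite to $w$ is clear. We identify \eqref{sym} with $T(L+t)$. Then these tableaux form a basis of $F(W)$, and $\D T(L)=\psi_\chi D_{w(L)}$.

A \emph{step} $\chi\to\chi'$ changes one entry of a lower row $k$ by $\pm1$. Among the slots tied with this entry, let $j_0$ be the first for the sign $+$ and the last for the sign $-$. Let $S'\subset S_\chi$ be the stabilizer of $j_0$. Let $\psi_{\chi'\chi}$ be the product of crossings which carries the letter in slot $j_0$ to its new slot without crossing a letter of the same color. Dots pass through $\psi_{\chi'\chi}$, and we use this to identify the variables at $\chi$ and $\chi'$. For $g\in\Lambda$ put
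\[
E_g=\psi_{\chi'}\,\psi_{\chi'\chi}\,g:\;F_\chi(X)\longrightarrow F_{\chi'}(X).
\]
By \eqref{W} and \eqref{sym},
\begin{equation}\label{step}
E_gT(L+t)=\sum_p\hat g(w_p)\,\frac{\prod_{p'}(t_{p'}-t_p)}{\prod_{p''}(t_{p''}-t_p)}\,T(L\pm\delta^p+t).
\end{equation}
Here $p$ and $p''\ne p$ run over the positions of row $k$ which carry the given entry, and $p'$ runs over those of row $k\pm1$. The reading $w_p$ has $p$ in slot $j_0$. Finally $\hat g=\pm\sum_{\pi\in S'}\pi(g/\Delta')$, where $\Delta'$ is the analogue of $\Delta$ for $S'$ and the sign depends only on the step. The map $g\mapsto\hat g$ is $\Lambda^{S'}$-linear and onto $\Lambda^{S'}$.

\begin{proposition}\label{prop-F}
The space $F(X)$ is naturally a $U_q$-module, and the functor $F$ is exact. An element $c\in\Gamma_q$ acts on $F_\chi(X)$ by $\gamma_c(l+y)$. On $F(W)$ the action is given by \eqref{GT}.
\end{proposition}

\begin{proof}
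By \eqref{norm}, a bracket in \eqref{GT} vanishes at $t=0$ only if its two entries are equal. So the coefficient of $T(L\pm\delta^p+t)$ in \eqref{GT} is the fraction in \eqref{step} times $u(w_p)$, for a unit $u\in\Lambda^{S'}$ which depends only on the step. Choose $g$ with $\hat g=u$. Let $e_k$ and $f_k$ act on $F_\chi(X)$ by the sums of these $E_g$ over the steps in row $k$ with the signs $+$ and $-$, respectively. Let $q^{\epsilon_k}$ act by $q^{a_k(l+y)}$. On $F(W)$ this gives \eqref{GT}.

The defining relations of $U_q$ and the formula for $c$ now amount to identities in $\widehat H$. For $\cC=\emptyset$ they hold on $W$ by Theorem \ref{thm-generic}, being identities between meromorphic functions of $t$. In this case $W$ is faithful, by (H1) and triangularity. So they hold on every $X$. Exactness follows from (H3).
\end{proof}

We arrive at the first main result.

\begin{theorem}\label{thm-main}
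Let $\cC$ be admissible and let $T(v)$ be any tableau in which the relations of $\cC$ hold. The formulas \eqref{GT} make $\mathcal L=\bigoplus_{L\in\cB}\cO\,\D T(L)$ a $U_q$-module. Consequently
\[
\VC=\mathcal L/(t_1,\dots,t_r)\mathcal L
\]
is a $U_q$-module with basis $\{\D T(L)\mid L\in\cB\}$. A generator acts by applying \eqref{GT}, expanding the result in derivative tableaux, and setting $t=0$. Moreover $\VC\cong F(M_\cC)$.
\end{theorem}

\begin{proof}
A linear extension with color word $\bi(\chi)$ is a reading of a unique $L\in\cB$ in the class $\chi$, so it equals $\pi w(L)$ with $\pi\in S_\chi$. Tied positions lie in distinct components and are not inverted in $w(L)$. Hence we may take $D_{\pi w(L)}=\psi_\pi D_{w(L)}$, and $\psi_\chi$ kills this vector if $\pi\ne1$. Therefore $F(W_\cO)=\mathcal L$. It remains to apply Lemma \ref{lem-W} and Proposition \ref{prop-F}.
\end{proof}

\begin{remark}
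By (H2) and (H4), the composition factors of $\VC$ do not depend on the numbering of the components. Number them so that their lowest rows weakly increase. If there are no singular pairs, then $\D T(L)=T(L+t)$, and we get the modules of \cite{FRZ2}. Suppose that the only singular pair consists of two isolated vertices $p,p'$, and let $\tau$ interchange their entries. Then $\D T(L)$ is either $T(L+t)$ or $\pm(T(L+t)-T(\tau L+t))/(t_p-t_{p'})$. Up to constant factors these specialize to the ordinary and the derivative tableaux of \cite{FRZ3}.
\end{remark}

\subsection{Action of the Gelfand-Tsetlin subalgebra}

The next proposition is proved in Appendix \ref{app-sub}.

\begin{proposition}\label{prop-sub}
Let $X$ be a subquotient of $M_\cC$.
\begin{itemize}
\item[(i)] Every submodule of $F(X)$ equals $F(X')$ for a submodule $X'\subset X$.
\item[(ii)] $F(X)\neq0$ if and only if $\ve X\ne0$.
\end{itemize}
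\end{proposition}

Let $\mathsf m_L$ be the kernel of the character $c\mapsto\gamma_c(L)$ of $\Gamma_q$.

\begin{theorem}\label{thm-GT}
The module $\VC$ is a Gelfand-Tsetlin module of finite length. For $L\in\cB$ the space $\VC(\mathsf m_L)$ has the basis $\D T(L')$, where $L'\in\cB$ runs over the row permutations of $L$. For $c\in\Gamma_q$,
\[
(c-\gamma_c(L))\,\D T(L)\in\operatorname{span}\{\D T(L')\mid L'<L\}.
\]
\end{theorem}

\begin{proof}
The length is finite by Proposition \ref{prop-sub}(i). By Proposition \ref{prop-F}, $c$ multiplies $T(L+t)$ by $\gamma_c(L+t)$, and triangularity gives the last formula. By \eqref{norm}, the map $x\mapsto q^{2x}$ is injective on the entries of the elements of $v+\ZZ_0$. So distinct classes $\chi$ give distinct characters of $\Gamma_q$.
\end{proof}

\subsection{Irreducibility}

Let $P,Q$ be as in Section \ref{sec-exch}, and put $M=M_P$, $N=M_Q$. Restrict $R_{M(z),N}$ and $R_{N,M(z)}$ to the images of $\ve$, and divide each restriction by the largest possible power of $z$. We obtain homogeneous $\ve H\ve$-linear maps
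\[
\rho:\ve(M(z)\circ N)\to\ve(N\circ M(z)),\qquad\rho':\ve(N\circ M(z))\to\ve(M(z)\circ N).
\]
Their specializations $\rho_0,\rho_0'$ at $z=0$ are nonzero. The following two propositions are proved in Appendices \ref{app-R} and \ref{app-simple}.

\begin{proposition}\label{prop-R}
\begin{itemize}
\item[(i)] If $P$ and $Q$ are distinct components, then $\rho'\rho=\pm z^{d(P,Q)}$. In particular $d(P,Q)\ge0$.
\item[(ii)] If $Q$ is a copy of $P$, then $\rho_0$ is a nonzero scalar.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop-simple}
Let $M=M_P$ with $P$ saturated, and let $X$ be a finite dimensional module with $\ve X$ irreducible over $\ve H\ve$. Suppose that the restriction of $R_{M(z),X}$ to $\ve(M(z)\circ X)$ is a power of $z$ times an isomorphism. Then $\ve(M\circ X)$ is irreducible over $\ve H\ve$.
\end{proposition}

We can now state the criterion.

\begin{theorem}\label{thm-irr}
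The module $\VC$ is irreducible if and only if every component is saturated and $d(P_i,P_j)=0$ for all $i<j$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main} and Proposition \ref{prop-sub}, the length of $\VC$ is the number of composition factors of $M_\cC$ not killed by $\ve$. This is the length of $\ve M_\cC$ over $\ve H\ve$. Note that $\ve M_P\ne0$, and that $\ve(X\circ Y)\ne0$ whenever $\ve X$ and $\ve Y$ are nonzero. So if $\ve M_\cC$ is irreducible, then by (H2) and (H4) so are all $\ve M_{P_i}$ and all $\ve(M_{P_i}\circ M_{P_j})$ with $i\ne j$.

Suppose that two positions in consecutive rows of a component $P$ are incomparable. The linear extensions with the higher one first span a submodule of $M_P$. Both orders occur in readings of elements of $\cB$, so $\ve$ kills neither this submodule nor the quotient. Hence saturation is necessary. If $\ve(M_{P_i}\circ M_{P_j})$ and $\ve(M_{P_j}\circ M_{P_i})$ are irreducible, then $\rho_0$ and $\rho_0'$ are isomorphisms, and $d(P_i,P_j)=0$ by Proposition \ref{prop-R}(i).

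Conversely, assume both conditions. Then $\rho$ is an isomorphism for each pair of components. Put $X_i=M_{P_i}\circ\dots\circ M_{P_r}$. By (H5), $R_{M_{P_i}(z),X_{i+1}}$ is a composition of maps induced by the $R$-matrices of pairs. Subwords of sorted words are sorted, so by (H4) each of these maps is a power of $z$ times an isomorphism on the image of $\ve$. Since $\ve X_r$ is irreducible, Proposition \ref{prop-simple} and descending induction show that $\ve X_1=\ve M_\cC$ is irreducible.
\end{proof}

\begin{example}\label{ex-free}
Let $Q$ be a single position in a lower row $k$, whose entry is congruent modulo $\ZZ$ to those of $P$. Let $\alpha_j$ be the number of positions of $P$ in row $j$. A nonempty exchange in $w_{PQ}$ joins a maximal element of $P$ to $Q$, and one in $w_{QP}$ joins $Q$ to a minimal element. Hence
\[
d(P,Q)=\alpha_{k-1}-2\alpha_k+\alpha_{k+1}+\mu_k+\mu_k',
\]
where $\mu_k,\mu_k'\in\{0,1\}$ count the maximal and the minimal elements of $P$ in row $k$.

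Take $\cC=\{(k+1,1)\ge(k,1)\mid k<n\}$. Let the entries $v_{k1}$ and all entries of the even lower rows be integers. Let the remaining entries be non-integers, pairwise incongruent modulo $\ZZ$. Then all $d(P_i,P_j)$ vanish, so $\VC$ is irreducible. Its largest Gelfand-Tsetlin multiplicity is $\prod k!$, over the even $k<n$. For $n=3$, replacing $(2,1)\ge(1,1)$ by $(1,1)>(2,1)$ gives $d=1$ and a reducible module.
\end{example}

\section{New singular Gelfand-Tsetlin modules for $\gl_n$}

For $q=1$ put $[x]_1=x$ in \eqref{GT}, read $e_k,f_k$ as $E_{k,k+1},E_{k+1,k}$, and let $E_{kk}$ act by $a_k$. Theorem \ref{thm-generic} holds with $\ZZ$ in place of $\ZZ+\frac{1(q)}2$, and the $\gamma_c$ are all polynomials symmetric in each row \cite{DFO}. Condition \eqref{norm} is not needed. Our proofs use $q$ only through Theorem \ref{thm-generic}, the simple zero of $[x]_q$, and the local coordinate $q^{2x}$. Replacing the last two by $x$ gives the following.

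\begin{theorem}\label{thm-gl}
Let $\cC$ be admissible and let $T(v)$ be any tableau in which the relations of $\cC$ hold.
\begin{itemize}
\item[(i)] $\VC$ is a Gelfand-Tsetlin $\gl_n$-module of finite length. Its basis, action and multiplicities are as in Theorems \ref{thm-main} and \ref{thm-GT}.
\item[(ii)] It is irreducible if and only if every component is saturated and $d(P_i,P_j)=0$ for all $i<j$.
\end{itemize}
\end{theorem}

For example, let $\cC=\{(k+1,i)\ge(k,i)\mid i\le k<n\}$. Then $P_i=\{(k,i)\mid i\le k\le n\}$, and $\VC$ has the character of a Verma module. Let $i<j$. There is no nonempty exchange in $w_{P_iP_j}$. There is one in $w_{P_jP_i}$ exactly when $j<n$ and $v_{ni}-v_{nj}\in\ZZ_{\ge0}$, and it has a single peak. It follows that $d(P_i,P_j)$ is $1$ if $v_{ni}-v_{nj}\in\ZZ_{>0}$ and $0$ otherwise. This is the classical irreducibility criterion for Verma modules.

\appendix
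\section{}

\subsection{Proof of Proposition \ref{prop-sub}}\label{app-sub}

(i) The dot on a top letter $p$ acts on $W$ by $t_p$, so it vanishes on $X$. Modulo these dots, the series $\gamma_c(l+y)$ are dense in $\Lambda^{S_\chi}$. Indeed, $q^{2x}$ is a local coordinate which separates distinct entries, and the $\gamma_c$ include its symmetric functions in each row. Since $\Gamma_q$ also separates the classes $\chi$, a submodule of $F(X)$ has the form $Y=\bigoplus Y_\chi$, with $Y_\chi\subset F_\chi(X)$ stable under $\Lambda^{S_\chi}$.

Fix a step $\chi\to\chi'$. By \eqref{step} and faithfulness, $E_g$ depends only on $\hat g$. The series $\hat g$ with $E_gY_\chi\subset Y_{\chi'}$ include the unit $u$, and they are closed under multiplication by $\Lambda^{S_\chi}$ and $\Lambda^{S_{\chi'}}$. These two rings generate $\Lambda^{S'}$, because $y_{j_0}$ is the difference of two linear invariants. So $E_gY_\chi\subset Y_{\chi'}$ for all $g$.

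Put $\widetilde Y_\chi=\Lambda Y_\chi$. By (H3) this space is stable under dots and crossings of tied slots, $\psi_\chi\widetilde Y_\chi=Y_\chi$, and
\[
\widetilde Y_\chi=\{x\in1_{\bi(\chi)}X\mid\psi_\chi\Lambda x\subset Y_\chi\}.
\]
Hence $\psi_{\chi'\chi}\widetilde Y_\chi\subset\widetilde Y_{\chi'}$ for every step.

Now let $\chi,\chi'$ be arbitrary, and let $\pi$ be a permutation taking $\bi(\chi)$ to $\bi(\chi')$. We claim that some reduced expression of $\pi$ is a composition of steps and crossings of tied slots leading from $\chi$ to $\chi'$. Under $\pi$ the entry of each letter increases by an integer. If all these integers vanish, then $\pi\in S_\chi$. If one is positive, consider the letters with the largest increase, and take the one which comes first in $\chi'$. Move it in front of the letters tied with it, and make a step with the sign $+$. A letter which it passes either has the same level, or has level smaller by one and a later color. By our choice, such a letter comes after it in $\chi'$. So all these crossings are inversions of $\pi$. The case of a negative increase is symmetric, and the claim follows by induction on the sum of the absolute values of the increases.

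By (H1) we get $1_{\bi(\chi')}H\widetilde Y_\chi\subset\widetilde Y_{\chi'}$. Therefore $Y=F(X')$ for $X'=\sum_\chi H\widetilde Y_\chi$.

(ii) By (H3), $F(X)\ne0$ if and only if some word $\bi(\chi)$ occurs in $X$. These words are sorted. Conversely, choose a sorted word $\bi^0J^1\bi^1\cdots J^m\bi^m$ of $X$, with $J^j$ the top letters of level $\tau_j$, which has the fewest pairs of a top letter preceding a lower one. Fix $\bi^0$ and the $J^j$, and let each $\bi^j$, $j\ge1$, vary over its permutations. The character of $X$ vanishes when some $\bi^j$ begins with a letter of a row $k<n-1$, since that letter could be moved past $J^j$.

By (H2), in each variable $\bi^j$ the character is thus a functional on a tensor product of copies of
\[
U(\mathfrak n)\Big/\sum_{k<n-1}E_{k,k+1}U(\mathfrak n),
\]
one for each class modulo $\ZZ$, where $\mathfrak n\subset\gl_n$ is the strictly upper triangular subalgebra. This quotient has a basis of monomials in the $E_{in}$, so its weight spaces have dimension at most $1$. The nonzero ones are spanned by the elements $E_{n-1,n}^{b_{n-1}}\cdots E_{12}^{b_1}$ with $b_{n-1}\ge\dots\ge b_1$. To see that such an element is nonzero, apply it to $x_n^{b_{n-1}}$ in the right module where $E_{k,k+1}$ acts as $x_k\partial/\partial x_{k+1}$.

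Hence $X$ has a word of the above form in which the rows weakly decrease in each $\bi^j$, $j\ge1$. Give the letters of $\bi^j$ the level $\tau_j$, and give those of $\bi^0$ increasing integer levels below $\tau_1$. Up to crossings of unlinked letters, the word is then $\bi(\chi)$ for some $\chi$. \qed

\subsection{Proof of Proposition \ref{prop-R}}\label{app-R}

The modules $M(z)\circ N$ and $N\circ M(z)$ have $\CC[z]$-bases $m_w$ and $m'_w$ indexed by the linear extensions of $P\sqcup Q$. An extension is determined by its colors and labels. With $a\in P$ and $b\in Q$, the degrees of $m_w$ and $m'_w$ are
\[
\nu(w)=-\sum_{b\text{ before }a}(a,b),\qquad\nu'(w)=-\sum_{a\text{ before }b}(a,b).
\]
Write $w_0=w_{PQ}$ and $m_0=m_{w_0}$. The linked pairs whose order differs in $w_0$ and $w^\theta$ are the pairs $a,\theta a'$ from equal or crossing arcs. So
\begin{equation}\label{degree}
\nu'(w^\theta)=\nu'(w_0)+2h(\theta).
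\end{equation}
The arguments below do not depend on which factor carries $z$, so they apply to $\rho'$ as well.

\emph{Step 1: the vector $m_0$ is a generator.}
If $a\in P$ precedes $b\in Q$ in some sorted extension, then it does so in $w_0$. Hence every sorted extension is reached from $w_0$ by forward crossings and crossings of unlinked letters of one factor. By Lemma \ref{lem-lead}, $m_0$ generates $\ve(M(z)\circ N)$ over $\ve H\ve[z]$. In particular $\rho_0(m_0)\ne0$.

Before each letter of $Q$, the word $w_0$ uses all letters of $P$ which the slots of the top letters permit. So $w_0$ has the smallest label sequence among the extensions with the same top colors in the same slots. By Lemma \ref{lem-lead}, each dot therefore acts on $m_0$ by $z$ or $0$, according to the label. For the same reason, a crossing inside a block $P^j$ or $Q^j$ either kills $m_0$ or gives the vector $m_0$ for another choice of $w_{PQ}$.

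\emph{Step 2: the leading term of $\rho_0(m_0)$ is given by an exchange.}
Let this term be a multiple of $m'_w$. Choose the orders inside the blocks so that its label sequence is as large as possible. Then, within the slots of each block, the letters of $P$ precede those of $Q$ in $w$. Otherwise a forward crossing in $N\circ M$ would give a larger leading term, contrary to Step 1 and our choice.

If $Q$ is a copy of $P$, let $w^*$ be obtained from $w$ by restoring the labels of the top letters to those of $w_0$. Otherwise put $w^*=w$. This is a linear extension with the colors of $w_0$. Call a slot \emph{fixed} if it has the same label in $w_0$ and $w^*$. Top slots are fixed. The other fixed slots form an initial segment of each $P^j$ and a final segment of each $Q^j$.

For a color $c$ and an initial segment of slots, let $\kappa_c$ be the number of letters of $P$ of color $c$ in $w_0$ minus that number in $w^*$. It is nonnegative at each $J^j$, since $P$ is as early as possible in $w_0$. It increases along $P^j$, decreases along $Q^j$, and vanishes at both ends of the word. So $\kappa_c\ge0$ everywhere.

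We claim that, at a fixed slot of color $c$, we have $\kappa_{c'}=0$ for all $c'$ linked to $c$. It suffices to prove that $\kappa_c=0$. Indeed, the slot then holds the same element in both extensions, and this element is comparable with all linked elements of its component. For top slots $\kappa_c=0$ is clear, and so it is for the fixed slots of $P^0$ and $Q^m$. A letter of $P^j$, $j\ge1$, is preceded in $J^jP^j$ by a letter of adjacent color. All $\kappa_c$ are constant along $J^j$ and the fixed part of $P^j$. So the claim follows there by induction from left to right. The fixed part of $Q^j$, $j<m$, is treated symmetrically.

For each color, join the $i$th non-fixed letter of $P$ in $w_0$ to the $i$th non-fixed letter of $Q$. These are arcs because $\kappa_c\ge0$. Fixed slots hold the same elements in both extensions, so interchanging the ends of the arcs gives $w^*$. Thus $w^*=w^\theta$ for an exchange $\theta$, and
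\begin{equation}\label{upper}
\deg\rho=\nu'(w)-\nu(w_0).
\end{equation}

\emph{Step 3: proof of (ii).}
The identity of $M\circ M$ sends $m_0$ to $m'_{\bar w}$, where $\bar w$ is $w_0$ with all labels interchanged. So $\nu(w_0)=\nu'(\bar w)$, and $\bar w^*=w^{\bar\theta}$. The difference $\nu'(w)-\nu'(w^*)$ is twice the number of top colors whose labels were restored, and it is largest for $\bar w$. By \eqref{degree}, \eqref{upper} and Lemma \ref{lem-exch}(iii), we get $\deg\rho\le0$, with equality only if $w=\bar w$. Likewise $\deg\rho'\le0$. But $\rho'\rho$ is, up to sign, a nonnegative power of $z$. Hence $w=\bar w$. By Step 1 there are no smaller terms, so $\rho_0(m_0)$ is a nonzero multiple of the generator $m_0$.

\emph{Step 4: proof of (i).}
We show that
\begin{equation}\label{exact}
\deg\rho=\nu'(w_0)-\nu(w_0)+2h(P,Q).
\end{equation}
The inequality $\le$ follows from \eqref{degree}, \eqref{upper} and Lemma \ref{lem-exch}. For the converse, move every right end of $\bar\theta$ so that it immediately follows its left end. The result $w_1$ is a linear extension, since it orders $P$ as $w_0$ does and $Q$ as $w^{\bar\theta}$ does. Let $\xi$ be the product of crossings along a reduced expression leading from $w_0$ to $w_1$, and let $\xi^*$ be the reversed product. Let $\eta$ be the product of the crossings of the neighboring pairs $a,\bar\theta a$ of $w_1$. By (E2), $\xi^*\eta\,\xi$ has degree $-2h(\bar\theta)$.

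Put $x=\eta\,\xi m_0$. Each crossing used is forward or crosses two unlinked letters of $Q$. So $x\ne0$ by Lemma \ref{lem-lead}, and $x'=R_{M(z),N}(x)\ne0$ by (H5). A letter which is not an end of an arc has crossed only unlinked letters. So its dot still acts on $x$, and hence on $x'$, by $z$ or $0$ according to its label. By Lemma \ref{lem-lead}, the leading term of $x'$ has the labels of $w_1$ in these slots.

In the two slots of a pair the labels of this leading term differ, since equal colors are never neighbors in an extension of $P$ or of $Q$. The crossing of the pair kills $x'$, so it is not forward. Hence the label of $P$ comes first, and the leading term of $x'$ is a multiple of $m'_{w_1}$.

The crossings of $\xi^*$ are forward in $N\circ M(z)$ or cross unlinked letters of $Q$. So $m'_{w_0}$ has a nonzero coefficient in $\xi^*x'$, and therefore in $\rho(\xi^*\eta\,\xi m_0)$. This coefficient is a polynomial in $z$, whence
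\[
\deg\rho+\nu(w_0)-2h(\bar\theta)\ge\nu'(w_0).
\]
This proves \eqref{exact}.

Add \eqref{exact} to its analogue for $\rho'$. A linked pair $a,b$ contributes $0$ if it has the same order in $w_{PQ}$ and $w_{QP}$. Otherwise $a^-<b^+$ and $b^-<a^+$, and it contributes $-2(a,b)$. So $\deg\rho'\rho=2d(P,Q)$, and (H5) completes the proof. \qed

\subsection{Proof of Proposition \ref{prop-simple}}\label{app-simple}

Let $\phi:\ve(M\circ X)\to\ve(X\circ M)$ be the specialization at $z=0$ of the given isomorphism. Let $Y\subset M\circ X$ be a submodule, and let $Y'\subset X\circ M$ be generated by $\phi(\ve Y)$. Then $\ve Y'=\phi(\ve Y)$. We must show that $\ve Y$ is $0$ or $\ve(M\circ X)$.

As in \cite{KKKO}, consider $R_{M(z),M\circ X}$. It maps $M(z)\circ Y$ into $Y\circ M(z)$, which is a direct summand of $M\circ X\circ M(z)$ over $\CC[z]$. Restrict it to the image of $\ve$, divide by the appropriate power of $z$, and set $z=0$. By (H5) and Proposition \ref{prop-R}(ii), the result is a nonzero multiple of $M\circ\phi$. So $\ve(M\circ Y')\subset\ve(Y\circ M)$. By (H4) the dimensions agree, and
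\begin{equation}\label{triple}
\ve(M\circ Y')=\ve(Y\circ M)\quad\text{in }M\circ X\circ M.
\end{equation}

Let $\sigma$ be a sorted shuffle of a word $\bi$ of $M$ and a word $\bj$. As $\dim1_\bi M=1$, the leading terms of this type of the vectors of $Y$ define a subspace $K(\sigma,\bi,\bj)\subset1_\bj X$. The dimensions of these subspaces add up to $\dim\ve Y$. Define $K'(\sigma',\bj,\bi')\subset1_\bj X$ from $Y'$ in the same way. Inserting a third label in fixed slots preserves the lexicographic order. So comparing leading terms in \eqref{triple} gives
\[
K(\sigma,\bi,\bj)=K'(\sigma',\bj,\bi')
\]
whenever $\sigma$ and $\sigma'$ are restrictions of one sorted shuffle of $\bi,\bj,\bi'$.

Fix a placement $x$ of $\bj$. Any two shuffles obtained by merging $x$ with placements of words of $M$ are restrictions of one sorted triple shuffle. Hence all the corresponding spaces $K$ and $K'$ equal a single space $K(x)$. Let $\tilde x\le x$ be another placement of $\bj$, and keep the placement of the word of $M$ fixed. Passing from $x$ to $\tilde x$ is a sequence of forward crossings in $M\circ X$, and passing back is a sequence of forward crossings in $X\circ M$. So $K(x)=K(\tilde x)$ by Lemma \ref{lem-lead}. The minimum of two placements is a placement. Therefore $K(x)=K_\bj$ depends only on $\bj$.

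We claim that $K=\bigoplus_\bj K_\bj$ is an $\ve H\ve$-submodule of $\ve X$. Interpolating linearly between generic placements gives a reduced expression for any permutation between sorted words. So by (H1), $\ve H\ve$ is generated by the idempotents, the dots and the following moves:
\begin{itemize}
\item[(a)] crossing two lower letters, or two top letters of the same level;
\item[(b)] carrying a lower letter across all top letters of one level.
\end{itemize}
Dots preserve $K$ by Lemma \ref{lem-lead}. So do the moves (a), since we can choose a shuffle with no letter of $M$ between the two letters. For (b), place the lower letter very close to the level in question. If it moves left, work in $Y$ and list the top letters of $M$ of this level before those of $X$. If it moves right, work in $Y'$ and list them after those of $X$. In both cases the letter first crosses the top letters of $X$, and then makes forward crossings with those of $M$. The resulting word is sorted, and Lemma \ref{lem-lead} proves the claim.

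Since $\ve X$ is irreducible, $K=0$ or $K=\ve X$. Counting dimensions gives $\ve Y=0$ or $\ve Y=\ve(M\circ X)$. \qed

\begin{thebibliography}{KTWWY}

\bibitem[CHZ]{CHZ} H. Chang, R. Hou, J. Zhang, Gelfand-Tsetlin bases for representations of $U_q(\gl_n)$ at roots of unity, arXiv:2609.11471.

\bibitem[CPR]{CPR} G. Costa, L. Q. Pinto, L. E. Ramirez, Simple subquotients of relation modules, arXiv:2507.01221.

\bibitem[CB]{CB} W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, Amer. J. Math. 122 (2000).

\bibitem[DFO]{DFO} Yu. Drozd, V. Futorny, S. Ovsienko, Harish-Chandra subalgebras and Gelfand-Zetlin modules, in: Finite dimensional algebras and related topics, Kluwer, 1994.

\bibitem[EMV]{EMV} N. Early, V. Mazorchuk, E. Vishnyakova, Canonical Gelfand-Zeitlin modules over orthogonal Gelfand-Zeitlin algebras, Int. Math. Res. Not. (2020).

\bibitem[FGR]{FGR} V. Futorny, D. Grantcharov, L. E. Ramirez, Singular Gelfand-Tsetlin modules of $\gl(n)$, Adv. Math. 290 (2016).

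\bibitem[FGRZ]{FGRZ} V. Futorny, D. Grantcharov, L. E. Ramirez, P. Zadunaisky, Bounds of Gelfand-Tsetlin multiplicities and tableaux realizations of Verma modules, arXiv:1811.07992.

\bibitem[FRZ1]{FRZ1} V. Futorny, L. E. Ramirez, J. Zhang, Combinatorial construction of Gelfand-Tsetlin modules for $\gl_n$, Adv. Math. 343 (2019).

\bibitem[FRZ2]{FRZ2} V. Futorny, L. E. Ramirez, J. Zhang, Explicit construction of irreducible modules for $U_q(\gl_n)$, arXiv:1704.01192.

\bibitem[FRZ3]{FRZ3} V. Futorny, L. E. Ramirez, J. Zhang, Gelfand-Tsetlin modules of quantum $\gl_n$ defined by admissible sets of relations, arXiv:1707.02396.

\bibitem[GT]{GT} I. Gelfand, M. Tsetlin, Finite-dimensional representations of the group of unimodular matrices, Dokl. Akad. Nauk SSSR 71 (1950).

\bibitem[GR]{GR} C. A. Gomes, L. E. Ramirez, Families of irreducible singular Gelfand-Tsetlin modules of $\gl(n)$, arXiv:1612.00636.

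\bibitem[Ha]{Ha} J. Hartwig, Principal Galois orders and Gelfand-Zeitlin modules, arXiv:1710.04186.

\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products, arXiv:1806.07519.

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara, M. Kim, Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, Invent. Math. 211 (2018).

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, Simplicity of heads and socles of tensor products, Compos. Math. 151 (2015).

\bibitem[KL]{KL} M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups I, Represent. Theory 13 (2009).

\bibitem[KR]{KR} A. Kleshchev, A. Ram, Homogeneous representations of Khovanov-Lauda algebras, J. Eur. Math. Soc. 12 (2010).

\bibitem[LM]{LM} E. Lapid, A. M\'inguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field, Selecta Math. 22 (2016).

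\bibitem[MT]{MT} V. Mazorchuk, L. Turowska, On Gelfand-Zetlin modules over $U_q(\gl_n)$, Czechoslovak J. Phys. 50 (2000).

\bibitem[NT]{NT} M. Nazarov, V. Tarasov, On irreducibility of tensor products of Yangian modules associated with skew Young diagrams, Duke Math. J. 112 (2002).

\bibitem[RZ]{RZ} L. E. Ramirez, P. Zadunaisky, Gelfand-Tsetlin modules over $\gl(n,\CC)$ with arbitrary characters, arXiv:1705.10731.

\bibitem[Ro]{Ro} R. Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem[SW]{SW} T. Silverthorne, B. Webster, Gelfand-Tsetlin modules: canonicity and calculations, arXiv:2011.06029.

\bibitem[We1]{We1} B. Webster, Gelfand-Tsetlin modules in the Coulomb context, arXiv:1904.05415.

\bibitem[We2]{We2} B. Webster, Three perspectives on categorical symmetric Howe duality, arXiv:2001.07584.

\bibitem[Za]{Za} P. Zadunaisky, A new way to construct 1-singular Gelfand-Tsetlin modules, arXiv:1703.07264.

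\end{thebibliography}

\end{document}
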